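# Richardson elements for seaweeds: the complete classification in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$, with simple roots $\Pi$. A *seaweed subgroup* is the intersection of two parabolic subgroups that contain opposite Borel subgroups. It is conjugate to a group $Q_{S,T}$, with $S,T\subseteq\Pi$, generated by the maximal torus, the positive root groups supported in $S$, and the negative root groups supported in $T$.

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $Q_{S,T}$, and let $\delta$ be the least codimension of a $Q_{S,T}$-orbit in $\mathfrak n$. An element of a dense orbit is a *Richardson element*. In characteristic zero, these are the $x\in\mathfrak n$ with $[\mathfrak q_{S,T},x]=\mathfrak n$. Duflo and Panyushev asked whether they exist.

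**Previous results.** Richardson [R] treated parabolic subgroups. Jensen, Su and Yu [JSY] proved existence in type $A$; see also [JS1]. In characteristic zero they also checked rank at most 7 by computer and found a counterexample in $E_8$. Jensen and Su [JS2] proved existence in types $B,C,D$ over $\mathbb C$. To my knowledge, the counterexamples in $E_8$ have not been classified, and the question has remained open in positive characteristic outside type $A$.

We answer the question for every seaweed in every characteristic. We use Bourbaki's numbering, so $E_\ell$ is the chain $1,3,4,\dots,\ell$ with node $2$ attached to node $4$.

**Theorem.** *Let $G$ be simple and let $k$ have any characteristic. Then $Q_{S,T}$ has a Richardson element unless $G$ has type $E_8$ and, up to exchanging $S$ and $T$, the pair is one of the following six.*

| $\Pi\setminus S$ | $\{8\}$ | $\{8\}$ | $\{8\}$ | $\{8\}$ | $\{8\}$ | $\{1,8\}$ |
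|---|---|---|---|---|---|---|
| $\Pi\setminus T$ | $\{3,5\}$ | $\{4,5\}$ | $\{2,3,5\}$ | $\{3,4,5\}$ | $\{1,4,5\}$ | $\{4,5\}$ |

*In these exceptional cases $\delta=1$. For reductive $G$, the number $\delta$ equals the number of components of $S\cup T$ of type $E_8$ on which $(S,T)$ is exceptional.*

Three things are new:

- the classification in $E_8$, with the exact value of $\delta$, already over $\mathbb C$;
- the extension of [JS2], and of the results for exceptional types, to all characteristics, including bad ones;
- proofs by hand for $G_2,F_4,E_6,E_7$.

Besides standard structure theory, we use only the following result.

**Richardson's theorem.** *A parabolic subgroup $P$ has a dense orbit on the Lie algebra $\mathfrak n$ of its unipotent radical.*

We recall why it holds in every characteristic. Put $X=G\times^P\mathfrak n$. The Bruhat decomposition gives $\dim X\times_{\mathfrak g}X=\dim X$, so $\dim G\mathfrak n=2\dim\mathfrak n$. There are finitely many nilpotent orbits; the last cases, in bad characteristic, were settled by computer in [HS]. So some $e\in\mathfrak n$ has a centraliser in $G$ of dimension $\dim P-\dim\mathfrak n$, and $Pe$ is dense.

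Three ideas below come from [JS2]: cutting a seaweed at a Levi block, finding a Borel subgroup in the image of a type $A$ stabiliser, and lengthening the diagram in order to apply Richardson's theorem. The strings in §3 come from [BHRR]. We add a sign-reversal argument and an analysis of stabilisers in $E_6$ and $E_7$.

## 2. Coloured diagrams

We may replace $G$ by the adjoint group of the Levi subgroup attached to $S\cup T$. Colour the nodes of $S\setminus T$ by $+$ and those of $T\setminus S$ by $-$, and leave those of $S\cap T$ *white*. For such a coloured Dynkin diagram $\Gamma$, write $Q_\Gamma$, $\mathfrak n_\Gamma$ and $\delta(\Gamma)$. Call $\Gamma$ *good* if $\delta(\Gamma)=0$, and *parabolic* if at most one sign occurs. Parabolic diagrams are good.

The number $\delta$ is additive over components, so we take $\Gamma$ connected. The Chevalley involution $\theta$ shows that reversing all signs preserves $\delta$. No root of $Q_\Gamma$ has both signs in its support. Hence, if an edge joins a $+$ node to a $-$ node, the action is the product of the two actions obtained by deleting that edge.

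Let $\Delta\subseteq\Gamma$ be a subdiagram all of whose outside neighbours are coloured. Discarding the roots not supported in $\Delta$ gives compatible surjections $Q_\Gamma\to Q_\Delta$ and $\mathfrak n_\Gamma\to\mathfrak n_\Delta$. To see this, take the limit along the cocharacter that has value $\pm1$ on these neighbours, according to their signs, and $0$ on all other simple roots.

In particular, a connected component $C$ of the white nodes gives a surjection onto the adjoint group $G_C$. If $\Gamma$ is good, let
$$H(\Gamma,C)\subseteq G_C$$
be the identity component of the image of the stabiliser of a Richardson element. It is defined up to conjugacy.

A *splitting at $C$* is a decomposition $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2=C$, where each *side* $\Gamma_i$ is the union of $C$ and some components of $\Gamma\setminus C$. If $C$ has neighbours of both signs, we call it a *cut* and split it according to those signs. A diagram with no cut and no edge joining opposite signs is parabolic.

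For $H_1,H_2\subseteq G_C$, let $d(H_1,H_2)$ be the least codimension of a double coset $H_1gH_2$.

**Lemma 1.** *Suppose both sides of a splitting are good, and put $H_i=H(\Gamma_i,C)$. Then $\delta(\Gamma)\ge d(H_1,H_2)$, with equality for a cut.*

*Proof.* The map $Q_\Gamma\to F=Q_{\Gamma_1}\times_{G_C}Q_{\Gamma_2}$ is onto. Indeed, the kernel of $Q_{\Gamma_2}\to G_C$ is generated by root groups not supported in $C$ and by torus elements killed by the simple roots of $C$. These lift to the kernel of $Q_\Gamma\to Q_{\Gamma_1}$.

The map $\mathfrak n_\Gamma\to\mathfrak n_{\Gamma_1}\oplus\mathfrak n_{\Gamma_2}$ is onto. For a cut it is bijective, because roots have connected support.

Let $x_i\in\mathfrak n_{\Gamma_i}$ be Richardson, with stabiliser $Z_i$ defining $H_i$. The stabiliser of $(x_1,x_2)$ in $F$ has dimension $\dim Z_1+\dim Z_2-\dim H_1H_2$. So its orbit has the same codimension as $H_1H_2$ in $G_C$. Varying the $x_i$ conjugates the $H_i$ arbitrarily. ∎

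Call $H\subseteq G_C$ *spherical* if it has a dense orbit on the flag variety, and *self-dual* if it is conjugate to $\theta(H)$. We apply the same words to a side. The group $H(\Gamma_i,C)$ is self-dual in each of these cases:

- **(S1)** The Weyl group of $C$ contains $-1$.
- **(S2)** The diagram automorphism $-w_0$ of $C$ extends to an automorphism of the coloured diagram $\Gamma_i$.
- **(S3)** $G_C=PGL(V)$, and the group preserves a nondegenerate bilinear form on $V$ up to scalars.

Indeed, up to an inner automorphism, $\theta$ is the diagram automorphism $-w_0$. In (S3) it is, up to an inner automorphism, the inverse adjoint with respect to the form.

**Lemma 2.** *Suppose a cut has good sides, one of which is self-dual. Let $\Gamma'$ be obtained by reversing all signs on either side. Then $\Gamma'$ has one cut fewer, and $\delta(\Gamma)\le\delta(\Gamma')$.*

*Proof.* The first claim is clear. By self-duality, $d(H_1,H_2)=d(H_1,\theta H_2)=d(\theta H_1,H_2)$. Apply Lemma 1 to both diagrams. ∎

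When $C$ has type $A_{m-1}$, order it as a path and write $G_C=PGL(V)$, where $V$ has the fundamental weight of the last node as its highest weight. A $+$ node joined by a simple edge to the $i$th node contributes $\Lambda^iV$ to $\mathfrak n$, and a $-$ node contributes $\Lambda^iV^*$. We suppress determinant twists and often omit $\wedge$ and $\otimes$. We write $x\to y$ for the derivation that sends a basis vector $x$ to $y$ and the others to zero, and $x\mapsto y$ for a substitution.

## 3. Type A

A coloured diagram of type $A$ has Levi blocks $V_0,\dots,V_s$, numbered from either end. We call it an *arm* when the distinguished white component is $V_0$.

For a space with basis $y_0,\dots,y_{m-1}$, let $J$ be the group that preserves $ky_0$ and all the subspaces $\langle y_i,\dots,y_{m-1}\rangle$ with $i\ge1$.

**Lemma 3.** *Every diagram $\Gamma$ of type $A$ is good. Moreover:*

1. *$H(\Gamma,V_0)$ contains a Borel subgroup.*
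2. *$H(\Gamma,V_i)$ contains a maximal torus if $i=1$ or if $\Gamma$ is parabolic.*
3. *If $\dim V_0=1$, then $H(\Gamma,V_1)$ contains the image of $J$ for some basis.*

*Proof.* Induct on $s$, the case $s=0$ being trivial. Assume the first sign is $+$, and let $V_0,\dots,V_r$ be the blocks joined by the initial run of $+$ nodes. They define a parabolic subgroup $P\subseteq GL(U)$, where $U=V_0\oplus\dots\oplus V_r$, whose nilradical maps each block into later ones.

Choose bases $u_{ij}$, $1\le j\le d_i$, of the $V_i$. Let $t$ send $u_{ij}$ to $u_{i'j}$, where $i'>i$ is least with $d_{i'}\ge j$, and to $0$ if there is no such $i'\le r$. The Jordan blocks of $t$ are the *strings* $U_j=\langle u_{ij}\rangle_i$, whose lengths decrease weakly with $j$. The centraliser $Z(t)\subseteq GL(U)$ is connected of dimension $\sum d_i^2$, the dimension of a Levi subgroup of $P$. Hence $t$ is Richardson for $P$, and $Z(t)\subseteq P$.

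For $j\le j'$ there are a surjection $U_j\to U_{j'}$ and an injection $U_{j'}\to U_j$ of $k[t]$-modules. The injections show that $Z(t)$ induces all invertible upper triangular matrices on $V_r$. By induction, the diagram with blocks $V_r,\dots,V_s$ has a Richardson element $x$ whose stabiliser induces all lower triangular elements of $PGL(V_r)$. By the proof of Lemma 1 (or the product decomposition, if $d_r=1$), the element $t+x$ is Richardson, and:

> **(L)** Every element of $Z(t)$ that is lower triangular on $V_r$ lifts to the stabiliser of $t+x$. If $r=s$, every element of $Z(t)$ does.

This applies to the units of the algebra
$$\mathcal E=\bigoplus_{j\le j'}\operatorname{Hom}_{k[t]}(U_j,U_{j'}).$$
This algebra induces all diagonal matrices on each $V_i$ with $i\le r$, and all lower triangular matrices on $V_0$. If $d_0=1$, the strings $U_2,\dots,U_{d_1}$ start in $V_1$, so it induces all lower triangular matrices on $\langle u_{12},\dots,u_{1d_1}\rangle$. The three claims follow. ∎

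Consequently:

> **(A)** If one side of a cut is an arm and the other is good and spherical, then $\Gamma$ is good. Every arm is spherical.

We need three explicit arms.

- For block sizes $(m,i)$ with $i\le m$, the group $H$ is the stabiliser of an $i$-dimensional subspace. This subspace lies in $V_0^*$ for the sign $+$ and in $V_0$ for the sign $-$.
- Sizes $(m,1,1)$ give the same group as $(m,1)$, as one reads off from $Z(t)$.
- Sizes $(m,m-1,\dots,1)$ with constant sign give a Borel subgroup. For the sign $+$, the kernels of the composites $V_0\to V_1\to\dots\to V_i$ form an invariant full flag.

The last arm, Lemma 1 and Richardson's theorem give:

> **(B)** Let $\Delta$ be parabolic, with a white component $C$ of type $A_{m-1}$. If attaching a path of $m(m-1)/2$ new nodes to an end of $C$ gives a Dynkin diagram, then $H(\Delta,C)$ is spherical.

**Lemma 4.** *The group $J$ is spherical and has dense orbits on $\Lambda^2V$ and $\Lambda^2V^*$. In particular, the stabiliser of a generic point of $\mathbb P(\Lambda^2V)$ is spherical.*

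*Proof.* Consider the flag $F_i=\langle y_0+y_1,\dots,y_{i-1}+y_i\rangle$. An element of $J$ fixing it preserves each $F_i+ky_0$, so it is diagonal. It preserves $F_{m-1}$, so it is scalar. Since $\dim J-1=m(m-1)/2$, the orbit of the flag is dense.

For $1\le i\le j\le m-1$, the derivation $y_i\to y_j$ sends $\sum_a y_{a-1}y_a$ to $y_{i-1}y_j-y_{i+1}y_j$, where $y_m=0$. These vectors span $\Lambda^2V$, by descending induction on the sum of the indices. Finally, $J$ acts on $V^*$ as a group of the same form. ∎

## 4. Types B, C, D, F₄ and G₂

**Proposition 5.** *All coloured diagrams of these types are good.*

*Proof.* Induct on the rank $\ell$, and then on the number of cuts. We may assume that there is a cut and that no edge joins opposite signs.

In $F_4$ and $G_2$, any cut has type $A_1$ or $B_2$, so (S1) and Lemma 2 apply.

In $B_\ell$ and $C_\ell$, take the cut nearest to node $\ell$. The side containing $\ell$ is parabolic, and spherical by (B). The other side is an arm, so (A) applies.

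In $D_\ell$, take the cut $C$ nearest to node $\ell-2$. The same argument works unless $\ell-2\in C$ and the nodes $\ell-1,\ell$ have opposite signs. In that case one of them, say $\ell$, is the only neighbour of $C$ with its sign. The side $C\cup\{\ell\}$ gives the stabiliser of a line or hyperplane. By Lemma 3(2), the other side gives a group containing a maximal torus. This torus has dense orbits on $\mathbb P(V)$ and $\mathbb P(V^*)$, so Lemma 1 applies. ∎

We need one more fact in type $D$.

**Lemma 6.** *Let $\Gamma=\{2,\dots,\ell\}\subset E_\ell$, with $\ell\le8$. Let $C=\{3,\dots,j\}$ be a white component with $m=\dim V\in\{3,5\}$, and let nodes $2$ and $j+1$ be $+$. Then $H=H(\Gamma,C)$ has a dense orbit on $\mathbb P(V^*)$.*

*Proof.* Apply the construction of Lemma 3 to the chain $3,\dots,\ell$. Then $V_0=V$, $r\ge1$ and $\dim U\le7$. The roots involving node $2$ contribute $\Lambda^2U$ to $\mathfrak n$. Their root groups change $t+x+\omega$, for $\omega\in\Lambda^2U$, by arbitrary elements of $t\Lambda^2U$, where $t$ acts as a derivation. So we may work with a generic $\omega$ modulo $t\Lambda^2U$ and use the transformations allowed by (L).

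Let $x_i$ be the generator of the string $U_i$. All substitutions below are $k[t]$-linear. Using $(tu)v\equiv-u(tv)$ and a substitution for $x_2$ from $\mathcal E^\times$, we can write
$$\omega\equiv x_1\wedge(x_2+f(t)x_1)+w\wedge x_2+\omega',$$
with $f(0)=0$, $w\in U_{\ge2}$ and $\omega'\in\Lambda^2U_{\ge3}$. The substitution $x_1\mapsto x_1-w$ turns this into
$$x_1\wedge\bigl(x_2+(f(-t)-f(t))w+f(t)x_1\bigr)+w\wedge f(t)w+\omega'.$$
Now apply the inverse of $x_2\mapsto x_2+(f(-t)-f(t))w$. We regain the original shape, and if $w\in t^aU$, the new $w$ lies in $t^{a+1}U$. So we can reach $w=0$.

Next run this procedure starting from $w=-cx_2$ with $c\in k$, which is allowed because $x_2\wedge x_2=0$. It leaves $f$ and $\omega'$ unchanged, and every substitution after the first is trivial on $V$. Hence $H$ contains the transvections $x_1\mapsto x_1+cx_2$.

Suppose $d_1,\dots,d_r\le2$. Then $U_{\ge3}=\langle x_3,\dots,x_m\rangle$, and (L) allows all of $GL(U_{\ge3})$. The stabiliser of $\omega'$ contains $\mathbb G_m$ if $m=3$, and $SL_2\times\mathbb G_m$ if $m=5$. It therefore has a dense orbit on $U_{\ge3}^*$. Together with the transvections, this proves the claim.

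Otherwise the block sizes are $(3,3)$, $(3,4)$, $(3,3,1)$ or $(3,1,3)$. Then $x_2\mapsto x_2-f(t)x_1$ lies in $Z(t)$. It is allowed by (L): in the first case it is trivial on $V_r$, and in the others $r=s$. So we may take $f=0$. Now $H$ contains $\operatorname{diag}(c,c^{-1},1)$ as well as the transvections, which suffices. ∎

## 5. Parabolic stabilisers in E₆ and E₇

Let $\Delta$ be a parabolic diagram of type $E_j$, with $j\in\{6,7\}$ and all signs $+$. Suppose node $j$ lies in a white component $C$ of type $A_{m-1}$, with $m\ge3$. Put $H=H(\Delta,C)\subseteq PGL(V)$.

Attach the arm $(m,i)$ with sign $+$. Richardson's theorem in $E_{j+i}$ and Lemma 1 give:

> **(R)** $H$ has a dense orbit on $\operatorname{Gr}_i(V^*)$ for $1\le i\le8-j$.

For the opposite sign we need the dual statement.

**Proposition 7.** *$H$ has a dense orbit on $\operatorname{Gr}_i(V)$ for $1\le i\le 8-j$, unless $j=7$ and the set of coloured nodes is $\{3,5\}$, $\{4,5\}$, $\{2,3,5\}$, $\{3,4,5\}$ or $\{1,4,5\}$.*

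Statement (R) proves this whenever $H$ is self-dual. Since $\operatorname{Gr}_i(V)=\operatorname{Gr}_{m-i}(V^*)$, it also covers $j=6$, $m=3$, and the case $j=6$, $m=4$, $i=2$. The rest of this section treats the remaining cases.

Write $S^a$ for the space of binary forms of degree $a$. We will use:

> **(F)** A Borel subgroup of $PGL_2$ has dense orbits on $\mathbb P(S^2)$ and $\mathbb P((S^2)^*)$.

The first is double transitivity on the affine line. For the second, the maps $(1,y,z)\mapsto(1,ay+b,a^2z+2aby+b^2)$ are transitive on $z\ne y^2$.

### 5.1. Gradings

Grade $\mathfrak g$ by the coefficient of a coloured node $\nu$. The positive pieces are as follows.

| $\nu$ | dimensions | $\mathfrak g_1$ | $\mathfrak g_2$ | $\mathfrak g_3$ | $\mathfrak g_4$ |
|---|---|---|---|---|---|
| 2 | $U:j$ | $\Lambda^3U$ | $\Lambda^6U$ | | |
| 3 | $B:2,\ V:j-1$ | $B\otimes\Lambda^2V$ | $\Lambda^4V$ | $B$ if $j=7$ | |
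| 4 ($j=7$) | $A:3,\ B:2,\ V:4$ | $A\otimes B\otimes V$ | $\Lambda^2A\otimes\Lambda^2V$ | $B\otimes\Lambda^3V$ | $A$ |
| 5 ($j=7$) | $A:5,\ V:3$ | $\Lambda^2A\otimes V$ | $\Lambda^4A\otimes\Lambda^2V$ | $A$ | |

The group $G_0$ is the image of the product of the general linear groups of the listed spaces. Up to sign, brackets are exterior products in each factor, with the contraction $\Lambda^4A\otimes\Lambda^2A\to A$ in the last row. This holds in every characteristic, since the nonzero Chevalley structure constants are $\pm1$.

Fix a Richardson element $e_0$ for the parabolic subgroup $Q_\Delta\cap G_0$ of $G_0$. On each space, its Jordan type is the transpose of the partition given by the block sizes. Let $Z$ be the product of its centralisers in the general linear groups. By §3, $Z$ maps into $Q_\Delta$.

The unipotent group $G_{\ge1}$ acts trivially on $V$ and on
$$M=\mathfrak g_1/[e_0,\mathfrak g_1].$$
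By Richardson's theorem, $Z$ has a dense orbit on $M$. Call $e_1\in\mathfrak g_1$ *generic* if its class lies in that orbit. A general element $e=e_0+e_1+e_2+\cdots$ of $e_0+e_1+\mathfrak g_{\ge2}$ is then Richardson.

Let $K\subseteq PGL(V)$ be the identity component of the image of the $Z$-stabiliser of the class of $e_1$. Then $H\subseteq K$. For $i\ge2$ put
$$R_i=[e_0,\mathfrak g_i]+[e_1,\mathfrak g_{i-1}^{e_0}],$$
where the superscript denotes the kernel of $\operatorname{ad}e_0$.

**Lemma 8.** *If $\mathfrak g_i=R_i+Y$ for a subspace $Y$, then conjugation by $G_{\ge1}$ can move $e_i$ into $Y$ without changing the lower components. If $R_i=\mathfrak g_i$ for all $i\ge2$, then $H=K$.*

*Proof.* Consider the group of $u\in G_{\ge i-1}$ whose class in $G_{\ge i-1}/G_{\ge i}=\mathfrak g_{i-1}$ commutes with $e_0$. The map $u\mapsto ue-e \bmod\mathfrak g_{>i}$ is a homomorphism from this group to $\mathfrak g_i$. Its differential has image $R_i$, so its composite with $\mathfrak g_i\to\mathfrak g_i/Y$ is onto.

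If always $R_i=\mathfrak g_i$, all elements of $e_0+e_1+\mathfrak g_{\ge2}$ are $G_{\ge1}$-conjugate. So any element of $Z$ fixing the class of $e_1$ can be corrected by $G_{\ge1}$ to fix $e$. ∎

### 5.2. Node 4 is in C and node 2 is coloured

Take $\nu=2$. Then $V=\ker e_0\subseteq U$. If $j=6$, then $R_2=\mathfrak g_2$: under the pairing on $\Lambda^3U$, the annihilator of $\mathfrak g_1^{e_0}$ is $[e_0,\mathfrak g_1]$, which does not contain $e_1$. We list the cases by the block sizes of $U$.

**Sizes $(6)$ and $(1,6)$.** The first is self-dual by (S2). In the second, node $2$ contributes a nondegenerate element of $\Lambda^2V$, so (S3) applies.

**Size $(7)$.** Write $U=\langle u_1,\dots,u_6,v\rangle$. We show that the stabiliser of $kv$ has a dense orbit on $\Lambda^3U$. The $GL_6$-orbit of $u_1u_2u_3+u_4u_5u_6$ in $\Lambda^3(U/kv)$ is dense, because its tangent space contains every monomial. The substitutions $u_i\mapsto u_i+c_iv$ reduce the remaining terms to $v\wedge\langle u_1,u_2,u_3\rangle\wedge\langle u_4,u_5,u_6\rangle$. On this space $SL_3$ and the scalings of $v$ have a dense orbit.

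Thus $K$ has a dense orbit on $\mathbb P(V)$. Also $u\wedge e_1\ne0$ for all $u\neq0$, so $R_2=\mathfrak g_2$ and $H=K$.

**Sizes $(1,5)$.** Write $U=\langle a,a'\rangle\oplus N$, where $e_0a=a'$ and $e_0N=0$. Then
$$M=aa'N\oplus a\Lambda^2N\oplus\Lambda^3N.$$
Take $e_1=a\omega$ with $\omega$ nondegenerate. The derivations $N\to a'$, $\mathfrak{gl}(N)$ and $a\to N$ give the three summands, so $e_1$ is generic. Its stabiliser has dimension $26-14=12$. The identity component is therefore generated by the maps $1+ce_0$ and by $GSp(N)$, acting on $a,a'$ through the inverse multiplier. Its image $K=H$ is stable under inverse transpose, hence self-dual.

**Sizes $(1,1,m)$, $m=4,5$.** Write $U=\langle a,a',a''\rangle\oplus N$, where the first summand is a string and $e_0N=0$. Then
$$M=k\,aa'a''\oplus aa'N\oplus a\Lambda^2N\oplus\Lambda^3N.$$
Take $e_1=a\omega+aa'n_3$, with $\omega=n_1n_2$ if $m=4$ and $\omega=n_1n_2+n_3n_4$ if $m=5$. The derivations $N\to a''$, $\mathfrak{gl}(N)$ and $a\to N$ show that $e_1$ is generic. For $m=5$, the products of $e_1$ with $a'a''N$ and $\Lambda^3N$ span $\Lambda^6U$ modulo $e_0\Lambda^6U$. So $H=K$ in both cases.

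The stabiliser in $GL(N)$ of the lines $k\omega$ and $kn_3$ has a dense orbit on $\mathbb P(N)$. Indeed, for $m=4$ it contains the diagonal torus, and for $m=5$ it contains the product of $SL\langle n_1,n_2\rangle$ and a Borel subgroup of $SL\langle n_3,n_4\rangle$. Each of its elements fixes $e_1$ after rescaling $N$ and the string.

The maps $1+\varphi$, with $\varphi:N\to ka''$ and $\varphi(n_3)=0$, also fix the class of $e_1$. Together these groups have a dense orbit on $\mathbb P(V)=\mathbb P(N\oplus ka'')$.

**Sizes $(2,m)$, $m=4,5$.** Write $U=\langle a_1,a_2,b_1,b_2\rangle\oplus N$, where $e_0a_i=b_i$ and $e_0N=0$. With $\Sigma=\langle a_1b_1,a_1b_2,a_2b_2\rangle$, we have
$$M=a_1a_2V\oplus\Sigma N\oplus\langle a_1,a_2\rangle\Lambda^2N\oplus\Lambda^3N,$$
and $a_1b_2n\equiv a_2b_1n$ for $n\in N$. Let $GL_2\subset Z$ act on the $a_i$ and $b_i$ simultaneously.

For $m=4$ take $e_1=a_1a_2n_1+a_1b_2n_2$. The derivations $n_1\to V$, $a_i\to b_l$, $a_i\to n_2$ and $\mathfrak{gl}_2$ give in turn $a_1a_2V$, $\Sigma n_1$, the $a_in_1n_2$, and $\Sigma n_2$. So $e_1$ is generic.

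It is fixed by a torus acting on $(b_1,b_2,n_1,n_2)$ by $(x,y,(xy)^{-1},(xy)^{-1})$. This torus has a dense orbit on $\mathbb P(V/kn_1)$. It is also fixed by the substitution $n_2\mapsto n_2+cn_1$, $a_2\mapsto a_2-cb_2$. Hence $H=K$ has a dense orbit on $\mathbb P(V)$.

For $m=5$ take $e_1=a_1a_2n_1+a_1n_2n_3+a_2b_2n_2$. It is generic, because the following derivations successively give a basis of $M$.

| derivations | new tangent vectors |
|---|---|
| $n_1\to V$ | $a_1a_2V$ |
| $a_i\to b_l$ | $\Sigma n_1$ |
| $a_i\to N$ | $a_in_1n_2,\ a_in_1n_3,\ n_1n_2n_3$ |
| $n_3\to V$ | $a_1n_2n_3,\ a_1b_in_2$ |
| $n_2\to V$ | $a_2b_2n_2,\ \Sigma n_3$ |
| $\mathfrak{gl}_2$ | $a_2n_2n_3$ |

Multiplying $e_1$ by $b_in_2n_3$, $b_1b_2n_2$, $b_1b_2n_3$ and $a_2b_1b_2$ shows that $R_2=\mathfrak g_2$. So $H=K$. The class of $e_1$ is fixed by:

- a torus acting on $(b_1,b_2,n_1,n_2,n_3)$ by $(x,y,(xy)^{-1},y^{-2},x^{-1}y^2)$;
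- the substitution $a_2\mapsto a_2+ca_1$, $b_2\mapsto b_2+cb_1$, $n_3\mapsto n_3+2cb_2+c^2b_1$;
- the substitution $n_3\mapsto n_3+cn_1+c'n_2$, $a_2\mapsto a_2-cn_2$.

The first two act on $\mathbb P(V/\langle n_1,n_2\rangle)$ as a Borel subgroup acts on $\mathbb P(S^2)$. The third family is transitive on the general fibres of the projection. By (F), there is a dense orbit on $\mathbb P(V)$.

### 5.3. Nodes 2 and 4 are in C

Node $3$ is coloured. Take $\nu=3$.

**The case $j=7$.** If $e_0\neq0$, the class of $e_1$ is a nondegenerate element of $\Lambda^2V$. If $e_0=0$, it is a pencil in $\Lambda^2V$ with exactly three degenerate members, and the connected group $K$ fixes every member projectively. In both cases (S3) applies.

**The case $j=6$.** A 2-vector $\omega$ of rank four satisfies $\omega\wedge\Lambda^2V=\Lambda^4V$. Hence $R_2=\mathfrak g_2$ and $H=K$. If $e_0\ne0$, then $K$ is spherical by Lemma 4.

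If $e_0=0$, write $V=X\oplus Y$ with $X=\langle x_0,x_1,x_2\rangle$ and $Y=\langle y_1,y_2\rangle$. Take
$$e_1=b_1(y_1x_0+y_2x_1)+b_2(y_1x_1+y_2x_2).$$
This is the multiplication tensor $S^1\otimes S^1\to S^2=X$. It is generic for the following reasons.

- The map $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)\to B\otimes Y\otimes X$ has one-dimensional kernel, so it is onto.
- $\operatorname{Hom}(X,Y)$ maps onto $B\otimes\Lambda^2Y$.
- $\operatorname{Hom}(Y,X)\to B\otimes\Lambda^2X$ is bijective, since $p\wedge x_0+q\wedge x_1=p\wedge x_1+q\wedge x_2=0$ forces $p=q=0$.

The stabiliser contains $SL_2$ and the substitutions $x_i\mapsto x_i+c_iy_1+c_{i+1}y_2$. A general subspace of $V$ of dimension $1$ or $2$ is the graph of a map $X'\to Y$ with $X'\subset X$. By (F), $SL_2$ has a dense orbit on the choices of $X'$. The substitutions give all of $\operatorname{Hom}(X',Y)$ for $X'=kx_0$ and $X'=\langle x_0,x_2\rangle$, hence for general $X'$. So both Grassmannians have dense orbits.

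### 5.4. C = {5,6,7}

Take $\nu=4$. When $e_0\neq0$ on $B$, let $e_0b_1=b_2$. We list the cases by the Jordan type of $e_0$ on $A$ and its action on $B$.

**Type $(3)$, with either action on $B$.** Let $a_1,a_2,a_3$ be the string. The space $a_1\otimes B$ is a complement to $e_0(A\otimes B)$. So $e_1=a_1(b_1v_1+b_2v_2)$ is generic, and $K$ preserves $V'=\langle v_1,v_2\rangle$.

By Lemma 8 we may take $e_2=a_1a_2\otimes\eta$ with $\eta$ general. Then $\eta\in\Lambda^2V'\oplus\Lambda^2W$ for some complement $W$ of $V'$. For $\zeta\in\Lambda^2V$,
$$[a_2a_3\otimes\zeta,e_1]=\pm(b_1\otimes\zeta v_1+b_2\otimes\zeta v_2),$$
so $R_3\supseteq B\otimes v_1v_2W$. We may therefore take $e_3\in B\otimes(V'\wedge\Lambda^2W)$. Now $SL(W)$, acting trivially on $V'$, fixes $e$.

Suppose $H$ preserves $W$. By (R) it has a dense orbit on $\mathbb P(V'^*)=\mathbb P(V')=\mathbb P(V/W)$. Together with $SL(W)$, this gives a dense orbit on $\mathbb P(V)$.

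Otherwise $H$ also contains $SL(W')$ for another complement $W'$. For general $v$, the set $SL(W')SL(W)v$ is dense in $v+W+W'$. Since $\dim(W+W')\ge3$, its image in $\mathbb P(V)$ is dense.

**Type $(2,1)$, zero on $B$.** The element $e_1$ identifies $V^*$ with the tensor product of the two planes $A/e_0A$ and $B$. The product of their determinant forms gives (S3).

**Type $(1^3)$, zero on $B$.** Let $e_1$ be the multiplication tensor $S^2\otimes S^1\to S^3=V$. Its pair of maps $S^2\rightrightarrows S^3$ has only scalar automorphisms. So its stabiliser in $G_0$ injects into $PGL(B)$, and is the evident $PGL_2$. Since $\dim G_0-3=24=\dim\mathfrak g_1$, the tensor is generic.

By (R), $\dim H\ge3$, so $H=K=PGL_2$. This group has a dense orbit on $\mathbb P(S^3)$ by triple transitivity.

**Types $(2,1)$ and $(1^3)$, nonzero on $B$.** In the first case let $e_0a_1=a_2$ and $e_0a_3=0$. Generic elements are, respectively,
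$$e_1=a_1b_1v_1+a_1b_2v_2+a_3b_1v_3\qquad\text{and}\qquad e_1=\sum_{i=1}^3a_ib_1v_i.$$
In both cases, bracketing with $\langle a_1a_2,a_2a_3\rangle\otimes\Lambda^2V$ gives $R_3=\mathfrak g_3$, and bracketing with $b_2\otimes\Lambda^3V$ gives $R_4=\mathfrak g_4$.

Put $V'=\langle v_1,v_2,v_3\rangle$ and $\mathfrak g_2'=\Lambda^2A\otimes\Lambda^2V'$. The substitutions $v_4\mapsto v_4+w$, with $w\in V'$, have a dense orbit on $\mathbb P(V)$. They fix $e_0+e_1$ and change $e_2$ by elements of $\mathfrak g_2'$. It therefore suffices to undo any such change by elements that act trivially on $V$ and keep the components $e_0,e_1$.

For type $(2,1)$, let $w\in V'$ and bracket $e_1$ with $a_2b_2w$, $a_3b_2w$ and $(a_1b_2-a_2b_1)w$. Up to sign and modulo $[e_0,\mathfrak g_2']$, we get
$$a_1a_2\otimes wv_1,\qquad a_1a_3\otimes wv_1,\qquad a_1a_3\otimes wv_3\pm a_1a_2\otimes wv_2.$$
These span $\mathfrak g_2'/[e_0,\mathfrak g_2']$. The proof of Lemma 8, applied in the subgroup of type $E_6$ belonging to $V'$, gives all translations by $\mathfrak g_2'$.

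For type $(1^3)$, identify both $A\otimes b_2\otimes V'$ and $\mathfrak g_2'$ with the $3\times3$ matrices. The root groups of the first space translate $e_2$ by $\operatorname{tr}(X)I-X^{t}$, for arbitrary $X$. This gives all matrices if $\operatorname{char}k\ne2$, and all traceless matrices if $\operatorname{char}k=2$.

In characteristic $2$, also apply $b_1\mapsto b_1+cb_2$, followed by the three commuting root elements with parameter $c$ belonging to the terms of $e_1$. This restores $e_0+e_1$ and adds
$$c^2\sum_{i<l}a_ia_l\otimes v_iv_l=c^2I$$
to $e_2$. Since $\operatorname{tr}I\neq0$, we again get all translations.

### 5.5. C = {6,7}

Take $\nu=5$ and put $M_0=\Lambda^2A/e_0\Lambda^2A$. The class of $e_1$ is a general linear map $V^*\to M_0$.

The space $A$ belongs to the path $1,3,4,2$. The five colourings excluded in Proposition 7 are those whose block sizes on $A$ are a permutation of $(3,2)$ or $(2,2,1)$. Their Jordan types are $(2,2,1)$ and $(3,2)$, respectively. Five Jordan types remain. In each, $a_1,a_2,\dots$ denotes the string of length greater than one, if there is one.

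**Type $(5)$.** The space $M_0$ has basis $a_1a_2,a_2a_3$. Take $e_1=a_1a_2v_1+a_2a_3v_2$. The cokernel of $e_0$ on $\Lambda^4A$ is spanned by $p=a_1a_2a_3a_4$. Bracketing with $(a_3a_4-a_2a_5)\otimes V$ gives $p\otimes v_1V\subseteq R_2$.

So for any $w\in\langle v_1,v_2\rangle\setminus kv_1$, Lemma 8 moves $e_2$ into the line spanned by $p\otimes wv_3$, without changing $H$. Then $v_3\mapsto v_3+cw$ fixes $e$. These transvections generate a group with a dense orbit on $\mathbb P(V)$.

**Type $(4,1)$.** Let $b$ span the short string. The space $M_0$ has basis $a_1a_2,\ a_1b,\ a_2a_3$, and $a_1a_4\equiv-a_2a_3$. Take
$$e_1=a_1a_2v_1+a_1bv_2+a_2a_3v_3.$$
The cokernel of $e_0$ on $\Lambda^4A$ has basis $p=a_1a_2a_3a_4$ and $q=a_1a_2a_3b$. Modulo $[e_0,\mathfrak g_2]$, bracketing with $a_3a_4w$ and $(a_1a_4-a_2a_3)w$ gives $p\otimes wv_1$ and $p\otimes wv_3\pm q\otimes wv_2$. Hence $e_2$ can be moved into the line spanned by $q\otimes v_1v_3$.

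Now apply $a_1\mapsto a_1+cb$, and restore $e_1$ by the root element belonging to $a_1bv_1$. This adds $\pm c\,q\otimes v_1v_3$ to $e_2$, so $e_2$ can be removed altogether. Bracketing with $\langle p,a_2a_3a_4b\rangle\otimes v_1v_3$ gives $R_3=\mathfrak g_3$. All these operations are trivial on $V$, so $H=K$.

On the class of $e_1$, the substitution $b\mapsto b+ca_4$ is compensated by $v_3\mapsto v_3+cv_2$. The map $1+ce_0\in GL(A)$ is compensated by $v_3\mapsto v_3-c^2v_1$. So $K$ has a dense orbit on $\mathbb P(V)$.

**Type $(3,1,1)$.** Let $N$ be the span of the short strings. Then $M_0=k\,a_1a_2\oplus a_1N\oplus\Lambda^2N$. The centraliser acts on $M_0$ through $\mathbb G_m\times GL(N)$ and the substitutions $a_1\mapsto a_1+n$. The latter send $a_1n'$ to $a_1n'+nn'$ and fix the other summands.

A general hyperplane can thus be normalised to $V^*=a_1N\oplus k(a_1a_2+n_1n_2)$. Its stabiliser acts on it, up to scalars, through $SL(N)\times\{1\}$. So (S3) applies.

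**Type $(2,1^3)$.** The space $V^*$ maps onto a general three-dimensional subspace of $\Lambda^2(A/e_0A)$. The Pfaffian quadric cuts out a smooth $H$-invariant conic in $\mathbb P(V^*)$. By (R), $\dim H\ge2$, so $H$ contains a Borel subgroup of the automorphism group of the conic. Apply (F).

**Type $(1^5)$.** The Pfaffian quadratic map $\Lambda^2A\to\Lambda^4A$ induces a linear map from the six-dimensional space of symmetric tensors in $V^*\otimes V^*$ to $\Lambda^4A$. Consider the subspace $V^*$ spanned by
$$\omega_1=a_1a_4+a_2a_3,\qquad\omega_2=a_1a_5+a_2a_4,\qquad\omega_3=a_2a_5+a_3a_4,$$
where $a_1,\dots,a_5$ is any basis. Here the map is onto, and its kernel is spanned by a nondegenerate tensor $\omega_2\otimes\omega_2\pm(\omega_1\otimes\omega_3+\omega_3\otimes\omega_1)$. These conditions are open, so they hold for generic $e_1$, and (S3) applies.

This proves Proposition 7. ∎

## 6. The exceptions

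**Proposition 9.** *The six exceptional diagrams have $\delta=1$.*

*Proof.* The first five have a cut at $\{6,7\}$. Its sides are the $E_7$ parabolic of §5.5 and the arm $(3,1)$ with sign $-$. By Lemma 1, $\delta$ is the least codimension of an $H$-orbit in the plane $\mathbb P(V)$. By (R), $H$ is nontrivial, so $\delta\le1$.

Let $Z_A$ be the centraliser of $e_0$ in $GL(A)$, and let $M'\subset M_0$ be a $Z_A$-stable hyperplane. A general pair $(e_1,kv)\in M\times\mathbb P(V)$ determines the flag
$$v^\perp\cap M'\ \subset\ V^*\cap M'$$
of dimensions $1$ and $2$ in $M'$. This assignment is equivariant and dominant. So if $\delta=0$, then $Z_A$ has a dense orbit on the flag variety $\operatorname{Fl}(1,2;M')$. We rule this out by dimension.

*Jordan type $(3,2)$.* Let $M'$ be the kernel of $M_0\to\Lambda^2(A/e_0A)$. It has dimension $3$ and is spanned by the classes of the $x\wedge e_0y$. In a Jordan basis one checks that $\Lambda^2(e_0A)\subseteq e_0\Lambda^2A$. Also $x\wedge e_0^2y\equiv-e_0x\wedge e_0y$. So the class of $x\wedge e_0y$ depends only on $x,y$ modulo $e_0A$.

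Thus $Z_A$ acts on $\mathbb P(M')$ through its image in $PGL(A/e_0A)$. This image is a Borel subgroup, of dimension $2$. The flag variety has dimension $3$.

*Jordan type $(2,2,1)$.* Let $M'$ be the kernel of $M_0\to\Lambda^2(A/\ker e_0)$. It has dimension $5$ and is the image of $A\wedge\ker e_0$. Since $\Lambda^2\ker e_0\subseteq e_0\Lambda^2A$, the six-dimensional subgroup $1+\operatorname{Hom}(A/\ker e_0,\ker e_0)$ of $Z_A$ acts trivially on $M'$.

As $\dim Z_A=13$, its image in $PGL(M')$ has dimension at most $13-6-1=6$. The flag variety has dimension $7$.

*The sixth diagram.* Nodes $4,5$ are $+$ and nodes $1,8$ are $-$. Lemma 2 at the cut $\{3\}$ compares it with the fifth diagram and gives $\delta\le1$.

Grade the $D_6$ parabolic on $\{2,\dots,7\}$ by node $5$. Then $\mathfrak g_1=\Lambda^2A\otimes V$ with $\dim A=4$, and $e_0$ has Jordan type $(2,2)$. Define $M'$ as for type $(3,2)$. Again $\dim M'=3$, and $Z_A$ acts on $\mathbb P(M')$ through $PGL(A/e_0A)$.

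Node $8$ contributes a point of $\mathbb P(V)$, which gives a flag in $M'$ as above. Node $1$ contributes a point of $\mathbb P(A/e_0A)$, since $e_0$ identifies the two blocks of $A$. A dense orbit would thus give a dense $PGL_2$-orbit on $\mathbb P^1\times\operatorname{Fl}(1,2;M')$. This is impossible, because that variety has dimension $4$. ∎

## 7. Proof of the Theorem

It remains to show that a non-exceptional diagram $\Gamma$ of type $E_\ell$ is good. Induct on $\ell$, and then on the number of cuts. All proper subdiagrams are good. We may assume that there is a cut and that no edge joins opposite signs.

**Step 1. Diagrams close to the exceptions.** Suppose $\ell=8$, nodes $5$ and $8$ have opposite signs, and $\Gamma$ has the same white nodes as an exceptional diagram. Take node $5$ to be $+$. If node $4$ were coloured, then it would be $+$, as would node $3$ if coloured, and $\Gamma$ would be exceptional. So the coloured nodes are $\{3,5,8\}$ or $\{2,3,5,8\}$.

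In the first case node $3$ is $-$. Both sides of the cut $\{2,4\}$ are arms, and (A) applies.

In the second case $\{4\}$ is a cut. One side is an arm. The other has type $A$, with $\{4\}$ as the second block from one end. By Lemma 3(2), its group contains a maximal torus of $PGL_2$, which is spherical. Again (A) applies.

**Step 2. Self-dual sides.** Outside Step 1, reversing one side of a cut cannot produce an exceptional diagram. Indeed, reversal preserves the white nodes, and if $6,7$ are white it cannot turn equal signs at $5,8$ into opposite ones.

By Lemma 2 and induction, we are done whenever some cut has a self-dual side. So we may assume that every cut has at least two nodes. Each cut then contains node $4$ or lies in $\{5,6,7\}$.

If no cut contains node $4$, there is exactly one cut. Let $j\in\{6,7\}$ be its last node. Up to reversing all signs, its sides are a $+$ parabolic of type $E_j$ and a $-$ arm with sizes $(m,1)$, $(m,1,1)$ or $(m,2)$. Proposition 7 and Lemma 1 show that $\Gamma$ is good.

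Now let $C$ be a cut containing node $4$, and put $j=\max C$. If $2,3\in C$, then $1\notin C$, and the side $\{2,\dots,\ell\}$ is self-dual by (S1) or (S2). So we may assume that $C$ is a path ending at $j$.

**Step 3. Node $j+1$ exists and is the only neighbour of $C$ with its sign.** One side is an arm, and the other is the parabolic $\Delta=\{1,\dots,j\}$. For $j\ge6$, apply Proposition 7 as in Step 2. For $j\le5$, the side $\Delta$ is spherical or self-dual, so (A) or Step 2 applies:

| $C$ | property of $\Delta$ |
|---|---|
| $\{2,4\}$, $\{1,3,4\}$ | an arm |
| $\{3,4\}$ | spherical, by Lemmas 3(3) and 4 |
| $\{4,5\}$ | spherical, by (B) in $E_8$ |
| $\{2,4,5\}$ | self-dual, by (S2) |
| $\{3,4,5\}$ | self-dual, by (S3), since node $2$ contributes $\Lambda^2V$ |
| $\{1,3,4,5\}$ | spherical, by Lemma 4 |

**Step 4. The remaining cuts.** Now $C$ has two neighbours of opposite signs among the nodes $1,2,3$. So $C=\{3,\dots,j\}$ or $C=\{4,\dots,j\}$. Take node $2$ to be $+$.

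First suppose node $2$ is the only $+$ neighbour. The sides are $C\cup\{2\}$ and the type $A$ diagram $\Gamma\setminus\{2\}$. Let $H$ be the group of the latter.

- If $C=\{3,\dots,j\}$, Lemma 1 requires a dense $H$-orbit on $\mathbb P(\Lambda^2V)$. Lemmas 3(3) and 4 provide it.
- If $C=\{4,\dots,j\}$, it requires one on $\mathbb P(V)$. Since $5\in C$, there is no other cut, so $\Gamma\setminus\{2\}$ is parabolic. Lemma 3(2) provides the orbit.

Otherwise node $j+1$ exists and is also $+$.

- If $C=\{4,\dots,j\}$, the side containing node $3$ is an arm. The other side is the path $2,4,\dots,\ell$, which is spherical by Lemmas 3(3) and 4. Apply (A).
- If $C=\{3,\dots,j\}$, the sides are $\{1\}\cup C$ and $\{2,\dots,\ell\}$, and $3\le m\le6$. For even $m$, the second side is self-dual by (S3), since node $2$ contributes $\Lambda^2V$. For odd $m$, Lemma 1 requires its group to have a dense orbit on $\mathbb P(V^*)$. This is Lemma 6.

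So every non-exceptional diagram of type $E$ is good. Together with Lemma 3, Propositions 5 and 9, and the additivity of $\delta$, this proves the Theorem. ∎

## References

[BHRR] T. Brüstle, L. Hille, C. M. Ringel, G. Röhrle, *The Δ-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$*, Algebr. Represent. Theory 2 (1999), 295–312.

[HS] D. F. Holt, N. Spaltenstein, *Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic*, J. Austral. Math. Soc. Ser. A 38 (1985), 330–350.

[JS1] B. T. Jensen, X. Su, *Adjoint action of automorphism groups on radical endomorphisms, generic equivalence and Dynkin quivers*, arXiv:1002.4432.

[JS2] B. T. Jensen, X. Su, *Existence of Richardson elements for seaweed Lie algebras of type B, C, D*, arXiv:1601.01755.

[JSY] B. T. Jensen, X. Su, R. W. T. Yu, *Exceptional representations of a double quiver of type A, and Richardson elements in seaweed Lie algebras*, arXiv:0707.3597.

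[R] R. W. Richardson, *Conjugacy classes in parabolic subgroups of semisimple algebraic groups*, Bull. London Math. Soc. 6 (1974), 21–24.
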